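# Two-sided Prophet Secretary Matching: Beating $\frac{1+e^{-2}}{2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study prophet secretary matching in bipartite graphs with independent edge weights, where the vertices of both sides arrive in a uniformly random order. The best known competitive ratio is $\frac{1+e^{-2}}{2}\approx0.5677$. It comes from the contention resolution scheme of MacRury and Ma, who also proved that no such scheme does better. We show that the prophet secretary problem does not share this barrier, by giving a $0.572$-competitive algorithm for all bipartite graphs and all independent weight distributions. Edges that are present more often than the prophet uses them are held back early and repaid later as second choices. Second choices suffer from correlations between vertices, but these are large only near edges that the prophet uses often, and such edges have enough slack to pay for them.

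## 1 Introduction

In a ride-hailing platform or a labor market, participants on both sides appear over time, and the value of a match is learned only when both partners are present. Ezra, Feldman, Gravin and Tang [7] introduced prophet inequalities for this situation. The edges of a known graph have independent random weights. An arriving vertex reveals the weights of its edges to earlier vertices, and it is either matched to one of them or left for later arrivals. The benchmark is a *prophet*, who takes a maximum-weight matching in hindsight. For adversarial arrival orders, the optimal competitive ratio is $\frac12$ [7].

In the *prophet secretary* version, the order is uniformly random. Fu, Tang, Wu, Wu and Zhang [10] obtained the ratio $\frac8{15}$. MacRury and Ma [12] improved it to $0.535$ for general graphs and to $\frac{1+e^{-2}}2$ for bipartite graphs.

These results use *random-order contention resolution*: each arriving vertex suggests at most one edge, according to the prophet's marginal probabilities, and the scheme decides which suggestions to accept. This method cannot exceed $\frac{1+e^{-2}}2$ [10], even on bipartite graphs [12]. To our knowledge, no better ratio has been proved by any other method.

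When one side of the graph is present from the start, the corresponding barrier is $1-\frac1e$. It was broken by Yan [14] for i.i.d. arrivals and by Chen, Huang, Li and Tang [3] for random order. Two-sided arrivals bring a further difficulty. A vertex whose suggestion fails becomes a resource for later vertices, so a single arrival can affect availabilities along a long alternating path. In particular, the absence of a vertex's first choice makes its second choice less likely to be available.

### 1.1 Our Contributions and New Techniques

We give a $0.572$-competitive algorithm for two-sided prophet secretary matching on bipartite graphs (Theorem 9). Thus the optimal ratio for this problem is strictly larger than the optimal guarantee of contention resolution. We make no assumption that probabilities are small or that degrees are large.

The result is information-theoretic, and we make no claim about running time. Our proof does not cover non-bipartite graphs.

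**Second Choices from the Prophet's Marginals.** Each vertex draws a first choice from a sampled optimum, as in [7]. We add a second choice whose joint distribution with the first is explicit. A second-moment inequality shows that second choices carry a constant share of the mass at every vertex, up to a correction for edges with large marginals. It plays the role of the Jaillet–Lu constraint [11], and is related to Border's characterization of interim allocations [2].

**Holding Back and Repaying.** We use Yan's technique [14] of withholding flexible edges early and boosting them later, which benefits the edges that have no flexibility. To control the resulting process, we use the continuous-time exact selection of MacRury and Ma [12]. In our version, the selection function depends on the edge and on its realized weight.

**Large Edges Pay for Correlation.** Let $x_e$ be the probability that the prophet uses $e$, and let $\sigma_u=\sum_{e\ni u}x_e^2$. We bound the damage to second choices by a sum over walks. Averaged over the edges at $u$, these walks close up, and their total weight is $O(\sigma_u)$. On the other hand, an edge does not compete with itself, so it can be selected at an extra rate proportional to $x_e^2$. These extra rates sum to $\Omega(\sigma_u)$ and cancel the damage at every vertex and every time.

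### 1.2 Related Work

The single-item prophet secretary problem was introduced by Esfandiari, Hajiaghayi, Liaghat and Monemizadeh [6]. For matching with one-sided arrivals, Ehsani, Hajiaghayi, Kesselheim and Singla [5] obtained $1-\frac1e$, and Chen et al. [3] obtained $0.641$.

Two choices per arrival were used in online stochastic matching by Feldman, Mehta, Mirrokni and Muthukrishnan [9]. For edge weights and general arrival rates, Yan [14] obtained $0.645$, and Afshinmehr and Ashuri [1] recently obtained $0.7002$. Derakhshan and Farhadi [4] used a second round of attempts to beat $1-\frac1e$ in query-commit matching.

With random-order vertex arrivals and adversarial weights, the optimal ratio is $\frac5{12}$ [8]. With random-order edge arrivals, MacRury, Ma and Grammel [13] gave contention resolution schemes with guarantees $0.474$ for general graphs and $0.476$ for bipartite graphs.

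## 2 Preliminaries

**Two-sided Prophet Secretary Matching.** We are given a finite simple bipartite graph $G=(V,E)$. The edges have independent non-negative weights $W_e$ with known distributions and finite means. The vertices arrive in a uniformly random order. Equivalently, they have independent arrival times uniform in $[0,1]$, which the algorithm can simulate.

A vertex is *available* if it has arrived and is unmatched. When $v$ arrives, the algorithm sees the weights of the edges from $v$ to earlier vertices, and may irrevocably match $v$ to an available neighbor. It is *$c$-competitive* if its expected weight is at least $c$ times the expected maximum weight of a matching.

Until the proof of Theorem 9, we assume that all weights have finite support.

**The Prophet's Marginals.** Let $\mathrm{OPT}$ be the maximum-weight matching, with ties broken by a fixed order on matchings. Let $O_v$ be its edge at $v$, with $O_v=\bot$ if there is none.

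An *option* is a pair $i=(e,w)$ with $q_i=\Pr[W_e=w]>0$. It is *realized* if $W_e=w$. Define
$$\pi_i=\pi_e(w)=\Pr[e\in\mathrm{OPT}\mid W_e=w],\qquad x_i=q_i\pi_i,\qquad x_e=\sum_{i\text{ on }e}x_i .$$
The prophet's expected weight is $\sum_{i=(e,w)}w\,x_i$. For a vertex $u$, put
$$x_u=\sum_{e\ni u}x_e\le1,\qquad \sigma_u=\sum_{e\ni u}x_e^2 .$$

Let $X$ be the symmetric $V\times V$ matrix with $X_{uv}=x_{uv}$ on edges and zero elsewhere. It is non-negative with row sums at most $1$, so its spectral norm is at most $1$. The $u$-th row of $X$ has squared length $\sigma_u$, and hence
$$(X^{k+2})_{uu}\le\sigma_u\qquad\text{for all }k\ge0. \tag{1}$$

## 3 Preprocessing: First and Second Choices

Fix a vertex $v$. For an option $i=(e,w)$ at $v$, and $f$ either an edge at $v$ or $\bot$, write
$$\phi_{f|i}=\Pr[O_v=f\mid W_e=w].$$
The vertex $v$ will always be clear from context. Note that $\sum_{f\ne e}\phi_{f|i}=1-\pi_i$, where the sum includes $\bot$.

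**Fact 1.** *Let $e$ be an edge at $v$, and fix all weights except $W_e$. Then $\mathbf 1[O_v=e]$ is non-decreasing in $W_e$, and $\mathbf 1[O_v=f]$ is non-increasing in $W_e$ for every $f\ne e$, including $f=\bot$.*

Indeed, raising $W_e$ either leaves $\mathrm{OPT}$ unchanged or changes it to a matching containing $e$.

In particular, $\pi_e$ is non-decreasing. A non-decreasing and a non-increasing function of one random variable have non-positive covariance. So for $f\neq e$,
$$\mathbf E\big[\pi_e(W_e)\mathbf 1[O_v=f]\mid (W_g)_{g\ne e}\big]\le x_e\Pr\big[O_v=f\mid (W_g)_{g\ne e}\big]. \tag{2}$$
Taking expectations, for distinct edges $e,f$ at $v$ we get
$$\sum_{i\text{ on }e}x_i\phi_{f|i}\le x_ex_f. \tag{3}$$

An option with $\pi_i=1$ is used by the prophet whenever it is realized, so it has no room to be a second choice. The next lemma limits the mass of options with large $\pi_i$.

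**Lemma 2.** *For every vertex $u$, $\ \sum_{i\text{ at }u}x_i\pi_i\le\frac{1+\sigma_u}2$.*

*Proof.* For vectors $a,a'$ indexed by the options at $u$, define
$$\langle a,a'\rangle=\sum_{e\ni u}\Big(\sum_{i\text{ on }e}q_ia_ia_i'-\frac12\Big(\sum_{i\text{ on }e}q_ia_i\Big)\Big(\sum_{i\text{ on }e}q_ia'_i\Big)\Big).$$
This form is positive semidefinite by Jensen's inequality. We must show that $\langle\pi,\pi\rangle\le\frac12$.

Give option $i=(e,w)$ the score $\pi_i-x_e/2$. Suppose that a rule picks at most one realized option, and picks $i$ with probability $q_ia_i$. Then its expected score is $\langle\pi,a\rangle$. The prophet is such a rule, with $a=\pi$.

Now order the options of positive score by decreasing score, and let $a$ describe the rule that picks the first realized one. This rule maximizes the score, so
$$\langle\pi,\pi\rangle\le\langle\pi,a\rangle\le\sqrt{\langle\pi,\pi\rangle\langle a,a\rangle}.$$
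It therefore suffices to bound $\langle a,a\rangle$.

Put $y_i=q_ia_i$, $y_e=\sum_{i\text{ on }e}y_i$ and $y=\sum_ey_e$. For an option $i$ in the order, independence implies that $a_i$ is the probability that no earlier option on another edge is realized. Hence $a_i\le1-\sum_jy_j$, where $j$ ranges over the earlier options on other edges. Summing gives
$$\sum_iy_ia_i\le y-\frac12\Big(y^2-\sum_ey_e^2\Big).$$
Thus $\langle a,a\rangle\le y-y^2/2\le\frac12$. ∎

**Theorem 3.** *Given a random weight vector, a vertex $v$ can select a first choice and a second choice with the following properties. Each choice is a realized option at $v$ or is empty, and two non-empty choices lie on different edges.*

1. *The first choice lies on $O_v$, so it equals $i$ with probability $x_i$.*
2. *For every option $i$ on an edge $e$ at $v$ and every $f\ne e$, including $\bot$,*
$$\Pr[O_v=f\text{ and the second choice is }i]=\tfrac12x_i\phi_{f|i}.$$

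*Proof.* Take the realized option on $O_v$ as the first choice. Independently mark each edge $g$ at $v$ with probability $\pi_g(W_g)$. Pick a uniformly random marked edge other than $O_v$, if there is one.

Let $i=(e,w)$, and condition on $O_v=f$ and $W_e=w$. This event has probability $q_i\phi_{f|i}$. Let $N$ count the marked edges other than $e$ and $f$. Applying (2) to each of these edges shows that the conditional mean of $N$ is at most $x_v\le1$. By Jensen's inequality, $e$ is picked with conditional probability
$$\pi_i\,\mathbf E\big[\tfrac1{1+N}\big]\ge\tfrac12\pi_i .$$
Discard the pick with a probability, depending on $f$ and $i$, that makes this value exactly $\frac12\pi_i$. If the pick survives, its realized option is the second choice. ∎

By Theorem 3 and (3), for distinct edges $e,f$ at $v$,
$$\Pr[\text{second choice on }e]\le\tfrac12x_e,\qquad \Pr[\text{first on }f,\ \text{second on }e]\le\tfrac12x_ex_f. \tag{4}$$

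## 4 Staged Two-Choice Matching

### 4.1 Algorithm

The algorithm holds edges back during $[0,0.3]$ and repays them during the window $J=(0.5,0.8]$. Second choices are used only in $J$.

**Baseline.** Let $b(t)=0.15-0.14t$ on $J$ and $b(t)=0$ elsewhere. Define the continuous function $M$ by $M(0)=0$ and
$$M'=1-1.55M\ \text{ on }[0,0.3],\qquad M'=1-2M-b\ \text{ on }[0.3,1].$$
We will show that every vertex is available at time $t$ with probability at least $M(t)$. Put
$$I=\int_0^{0.3}M,\qquad B=\int_0^1b=0.0177,\qquad c=2\int_0^1M.$$

**Walk Weights.** Let $\rho=\frac12\mathbf 1_J$ and $\gamma=1+\rho$. Define $p_0(t)=t$, $p_1(t)=\int_0^t2s\gamma(s)\,ds$, and
$$p_k(t)=\int_0^t\big(\gamma(s)p_{k-1}(s)+s\rho(s)p_{k-2}(s)\big)\,ds\qquad(k\ge2).$$
Summing over even $k\ge2$, set
$$H(t)=\sum_kp_k(t),\qquad \mathcal H(t)=\sum_kp_k(t)X^k.$$

The following numerical facts are verified in Appendix A.

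**Fact 4.** *We have $c>0.5724$ and $0.45I\le B\le I-0.02$. For every $t\in J$:*

1. $b(t)\le\frac12(1-t)M(t)$;
2. $b(t)+(1-t)H(t)\le\frac2{15}$;
3. $2\int_0^tM-2\int_t^{0.8}\big(b+\frac1{15}\big)-p_2(t)\ge\frac1{15}$.

**Targets.** Let $i$ be an option on $e=uv$, and regard $v$ as the arriving endpoint. We want $v$ to be matched through $i$ at time $t$ with density $x_ig_{v,i}(t)$ as a first choice, and with density $x_ih_{v,i}(t)$ as a second choice.

Outside $J$, set $h_{v,i}=0$. For $t\in J$, set
$$h_{v,i}(t)=\Big(b(t)(1-\pi_i)-\frac{1-t}2\sum_{u'\ne u}\phi_{vu'|i}\,\mathcal H_{u'u}(t)\Big)^+,$$
where $u'$ ranges over neighbors of $v$. The total repayment is
$$d_{v,i}=\int_J\Big(\frac{x_e}{15}+h_{v,i}(t)\Big)dt\le0.02+B\le I.$$
The same amount is held back at the beginning:
$$g_{v,i}(t)=\begin{cases}(1-d_{v,i}/I)\,M(t)&t\le0.3,\\[2pt] M(t)+\frac{x_e}{15}\mathbf 1_J(t)&t>0.3.\end{cases}$$
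All targets are non-negative, and
$$\int_0^1(g_{v,i}+h_{v,i})=\frac c2. \tag{5}$$

> **Staged Two-Choice Matching**
>
> *When a vertex $v$ arrives at time $t$:*
>
> 1. Complete the weights revealed by $v$ to a full weight vector, using fresh samples for all other edges. Draw two choices by Theorem 3.
> 2. Keep a first choice $i$ with probability $\alpha_{v,i}(t)$. Independently, keep a second choice $j$ with probability $\beta_{v,j}(t)$.
> 3. Form the *list* of $v$ from the other endpoints of the kept choices, in order. Match $v$ to the first available vertex on the list, if there is one.

Each true weight is used only by the later endpoint of its edge. So the completed weight vectors are independent of each other and of the arrival times. Consequently, the pairs (arrival time, list) are independent across vertices.

**Keeping Probabilities.** For $T\subseteq V$, the *run without $T$* uses the same arrival times and lists, except that the vertices of $T$ never arrive. Let $m_u^T(t)$ be the probability that $u$ is available at time $t$ in this run. Write $m_u=m_u^\emptyset$, and omit braces in superscripts. Up to time $t$, conditioning on the vertices of $T$ not having arrived is the same as running without $T$.

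For an option $i$ on $uv$, let $s_{v,i}(t)$ be the probability of the following event, given that $v$ arrives at time $t$: the second choice of $v$ is $i$, the vertex $u$ is available, and $v$ is not matched through its first choice. Set
$$\alpha_{v,i}(t)=\min\Big\{1,\frac{g_{v,i}(t)}{m_u^v(t)}\Big\},\qquad \beta_{v,i}(t)=\min\Big\{1,\frac{x_ih_{v,i}(t)}{s_{v,i}(t)}\Big\}. \tag{6}$$
Here $0/0=0$, and a positive number divided by $0$ is $\infty$.

These definitions refer to the algorithm's own past, so we check that they can be satisfied. A *state* labels each vertex as absent, available or matched. For a state $\omega$ with $n_\omega$ absent vertices, let $\mu_\omega(t)$ be its probability at time $t$ divided by $(1-t)^{n_\omega}$.

The vector $\mu$ satisfies a linear differential equation whose coefficients are bounded polynomials in $\alpha$ and $\beta$. By (6), $\alpha$ and $\beta$ are continuous in $\mu$ and measurable in $t$. Carathéodory's existence theorem therefore gives a solution on $[0,1]$. Fix the resulting functions $\alpha$ and $\beta$. The linear equation then has a unique solution, so $\mu$ describes the actual process and (6) holds.

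### 4.2 Analysis

Let $z_e(t)$ be the probability that $e=uv$ is matched by time $t$, and let
$$\tau_e(t)=\sum_{i\text{ on }e}x_i\int_0^t\big(g_{u,i}+h_{u,i}+g_{v,i}+h_{v,i}\big)$$
be its cumulative target. The next fact is immediate from (6).

**Fact 5.** *For an option $i$ on $uv$, the density with which $v$ arrives at time $t$ and is matched through $i$ is*
$$x_i\min\{g_{v,i}(t),m_u^v(t)\}+\min\{x_ih_{v,i}(t),s_{v,i}(t)\}.$$
*In particular, $z_e(t)\le\tau_e(t)$.*

We will show that both minima equal their targets. First we bound the load that the targets put on a vertex.

**Lemma 6.** *For every vertex $u$ and time $t$, $\ \sum_{e\ni u}\tau_e(t)\le t-M(t)$. Hence $m_u(t)\ge M(t)$.*

*Proof.* For $t\in J$, consider the target rate at $u$ in excess of the baseline:
$$R_u(t)=\sum_{e=uv}\ \sum_{i\text{ on }e}x_i\Big(\frac{2x_e}{15}+h_{v,i}(t)+h_{u,i}(t)\Big).$$
Set $R_u=0$ outside $J$. We bound $R_u$ from below by dropping the positive part in the definition of $h$.

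By (3) and (1), the terms subtracted in the functions $h_{v,i}$ total at most
$$\frac{1-t}2\sum_{v,u'}X_{uv}X_{vu'}\mathcal H_{u'u}=\frac{1-t}2(X^2\mathcal H)_{uu}\le\frac{1-t}2H\sigma_u.$$
Those subtracted in the functions $h_{u,i}$ total at most
$$\frac{1-t}2\sum_{v,v'}X_{uv'}\mathcal H_{v'v}X_{vu}=\frac{1-t}2(X\mathcal HX)_{uu}\le\frac{1-t}2H\sigma_u.$$
Lemma 2 and Fact 4(2) now give
$$R_u(t)\ge\frac{2\sigma_u}{15}+2b\Big(x_u-\frac{1+\sigma_u}2\Big)-(1-t)H\sigma_u\ge(2x_u-1)\,b(t).$$
This inequality also holds outside $J$.

Let $t\ge0.3$. By (5), $\tau_e(1)=cx_e$, so
$$\begin{aligned}
\sum_{e\ni u}\tau_e(t)&=2x_u\int_0^tM-\int_t^1R_u\\
&\le2x_u\Big(\int_0^tM-\int_t^1b\Big)+\int_t^1b\\
&\le2\int_0^tM-B+\int_0^tb.
\end{aligned}$$
The last step uses $x_u\le1$ and $\int_0^tM\ge I\ge B$. On the other hand, the definition of $M$ gives
$$t-M(t)=2\int_0^tM-0.45I+\int_0^tb. \tag{7}$$
Since $0.45I\le B$, the claim follows for $t\ge0.3$.

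On $[0,0.3]$, both sides of the claimed inequality are constant multiples of $\int_0^tM$. So the inequality there follows from its case $t=0.3$.

Finally, $m_u(t)=t-\sum_{e\ni u}z_e(t)\ge M(t)$ by Fact 5. ∎

We next compare runs with and without one vertex. The alternating-path argument is standard, and [12] uses it for single choices. We need a quantitative version for lists of length two.

**Lemma 7.** *Let $e=uv$ be an edge, and let $u'\ne u$ be another neighbor of $v$. For every $t$:*

1. $m_u^v(t)\ge m_u(t)+\big(z_e(t)-x_ep_2(t)\big)^+$;
2. $m_u^{v,u'}(t)\ge m_u^v(t)-\mathcal H_{u'u}(t)$.

*Proof.* Fix a set $T$ and a vertex $a\notin T$. Let $P$ be the run without $T$, and let $Q$ be the run without $T\cup\{a\}$. They agree until $a$ arrives. We claim that from then on their sets of available vertices differ in exactly one vertex, which we call the *token*.

The token starts at $a$ if $a$ is unmatched on arrival, and at the partner of $a$ otherwise. Suppose that the token is at $y$ and a new vertex $y'$ arrives. If $y'$ makes the same decision in both runs, the token stays. Otherwise $y'$ takes $y$ in the run where $y$ is available. In the other run there are two possibilities.

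* *Single move.* The vertex $y'$ stays unmatched, and the token moves to $y'$.
* *Double move.* The list of $y'$ is $(y,y'')$, and $y'$ takes $y''$. The token moves through $y'$ to $y''$.

This proves the claim.

A single move changes both the side of the token and the run in which it is available. A double move changes neither. Since $G$ is bipartite, the token is therefore available in $P$ when it is on the side of $a$, and in $Q$ when it is on the opposite side.

Every vertex that the token has left or passed through is unavailable in both runs from then on. Thus the token traces a simple path $a=y_0,y_1,\dots$

We now bound the probability that it traces a given path. By (4), a vertex $y'$ arriving at time $s$ lists $y$ with probability at most $\gamma(s)X_{y'y}$. It has the list $(y,y'')$ with probability at most $\rho(s)X_{y'y}X_{y'y''}$. Every nontrivial trace opens in one of the first two ways below, and continues by moves of the last two kinds.

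| Step at time $s$ | Necessary event | Density at most |
|---|---|---|
| Opening to $y_1$ | The later of $y_0,y_1$ arrives and lists the other | $2s\gamma(s)X_{y_0y_1}$ |
| Opening to $y_2$ | $y_1$ arrives after $y_0$ and $y_2$, with list $(y_0,y_2)$ | $s^2\rho(s)X_{y_0y_1}X_{y_1y_2}$ |
| Single move to $y_k$ | $y_k$ arrives and lists $y_{k-1}$ | $\gamma(s)X_{y_{k-1}y_k}$ |
| Double move to $y_k$ | $y_{k-1}$ arrives after $y_k$, with list $(y_{k-2},y_k)$ | $s\rho(s)X_{y_{k-2}y_{k-1}}X_{y_{k-1}y_k}$ |

Different steps depend on the arrival times and lists of disjoint sets of vertices, so their densities multiply. Integrate over increasing step times and sum over the ways to divide the path into steps. This yields exactly the recursion defining $p_k$. Hence the token reaches $y_k$ along $y_0,\dots,y_k$ by time $t$ with probability at most
$$p_k(t)\prod_{j=1}^kX_{y_{j-1}y_j}.$$

For part 2, take $T=\{v\}$ and $a=u'$. Since $u$ is on the side of $a$, the difference $m_u^v-m_u^{v,u'}$ is the probability that the token is at $u$. Summing over the paths from $u'$ to $u$, all of which have even length, bounds it by $\mathcal H_{u'u}(t)$.

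For part 1, take $T=\emptyset$ and $a=v$. Now $m_u^v-m_u$ is the probability that the token is at $u$, and in particular it is non-negative. If $e$ is matched in $P$ by time $t$, then the token is at $u$ at time $t$ unless one of two events occurs.

* The trace opens with a double move through $u$. This has probability at most $x_e\int_0^ts^2\rho(s)\,ds$.
* The trace opens to $u$, and a later vertex lists $u$ by time $t$. This has probability at most $x_e\int_0^t\gamma(s)p_1(s)\,ds$.

Both bounds use $x_u\le1$, and their sum is $x_ep_2(t)$. ∎

**Lemma 8.** *For every option $i$ on $e=uv$ and every $t$,*
$$g_{v,i}(t)\le m_u^v(t)\qquad\text{and}\qquad x_ih_{v,i}(t)\le s_{v,i}(t).$$

*Proof.* Lemmas 6 and 7 give $m_u^v\ge m_u\ge M$. Outside $J$ we have $g_{v,i}\le M$ and $h_{v,i}=0$, so assume that $t\in J$.

*First choices.* Every $h$ is at most $b$, and $x_e\le1$. So (5) implies
$$\tau_e(t)\ge x_e\Big(2\int_0^tM-2\int_t^{0.8}\big(b+\tfrac1{15}\big)\Big).$$
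Therefore
$$\begin{aligned}
m_u^v(t)&\ge t-\sum_{f\ni u,\ f\ne e}z_f(t)-x_ep_2(t)&&\text{(Lemma 7(1))}\\
&\ge M(t)+\tau_e(t)-x_ep_2(t)&&\text{(Fact 5 and Lemma 6)}\\
&\ge M(t)+\frac{x_e}{15}=g_{v,i}(t).&&\text{(Fact 4(3))}
\end{aligned}$$

*Second choices.* The choices of $v$ are independent of the run without $v$. A first choice on $vu'$ certainly fails if $u'$ has not arrived. By Lemma 7(2), the probability that $u'$ has not arrived and $u$ is available is
$$(1-t)\,m_u^{v,u'}(t)\ge(1-t)\big(M(t)-\mathcal H_{u'u}(t)\big).$$
If the first choice is empty, we need only that $u$ is available, which has probability at least $M(t)\ge(1-t)M(t)$.

Summing with the probabilities in Theorem 3(2) gives
$$s_{v,i}(t)\ge x_i\,\frac{1-t}2\Big((1-\pi_i)M(t)-\sum_{u'\ne u}\phi_{vu'|i}\,\mathcal H_{u'u}(t)\Big).$$
By Fact 4(1) and $s_{v,i}\ge0$, we conclude that $s_{v,i}(t)\ge x_ih_{v,i}(t)$. ∎

**Theorem 9.** *There is a $0.572$-competitive algorithm for two-sided prophet secretary matching on bipartite graphs with independent edge weights.*

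*Proof.* First suppose that the supports are finite. By Fact 5, Lemma 8 and (5), each option $i=(e,w)$ is matched with probability exactly $cx_i/2$ at the arrival of each endpoint of $e$.

Whenever this happens, the other endpoint has already arrived. So $w$ is the true weight of $e$ and not a fresh sample. The expected weight of Staged Two-Choice Matching is therefore
$$c\sum_{i=(e,w)}w\,x_i,$$
which is $c>0.5724$ times the prophet's expected weight.

For general distributions, cap the weights at $N$, round them down to multiples of $1/N$, and run the algorithm on the rounded weights. The true weight of its matching is at least the rounded weight. By dominated convergence, the prophet's rounded value tends to the true value as $N\to\infty$. A sufficiently large $N$ gives the ratio $0.572$. ∎

## References

1. M. Afshinmehr and A. Ashuri. (Almost) tight bounds for weighted online stochastic matching. arXiv:2612.35387, 2026.
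2. K. C. Border. Implementation of reduced form auctions: a geometric approach. *Econometrica*, 1991.
3. Z. Chen, Z. Huang, D. Li and Z. G. Tang. Prophet secretary and matching: the significance of the largest item. *SODA*, 2025.
4. M. Derakhshan and A. Farhadi. Beating $(1-1/e)$-approximation for weighted stochastic matching. *SODA*, 2023.
5. S. Ehsani, M. Hajiaghayi, T. Kesselheim and S. Singla. Prophet secretary for combinatorial auctions and matroids. *SODA*, 2018.
6. H. Esfandiari, M. Hajiaghayi, V. Liaghat and M. Monemizadeh. Prophet secretary. *SIAM Journal on Discrete Mathematics*, 2017.
7. T. Ezra, M. Feldman, N. Gravin and Z. G. Tang. Online stochastic max-weight matching: prophet inequality for vertex and edge arrival models. *EC*, 2020.
8. T. Ezra, M. Feldman, N. Gravin and Z. G. Tang. Secretary matching with general arrivals. arXiv:2011.01559, 2020.
9. J. Feldman, A. Mehta, V. Mirrokni and S. Muthukrishnan. Online stochastic matching: beating $1-1/e$. *FOCS*, 2009.
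10. H. Fu, Z. G. Tang, H. Wu, J. Wu and Q. Zhang. Random order vertex arrival contention resolution schemes for matching, with applications. *ICALP*, 2021.
11. P. Jaillet and X. Lu. Online stochastic matching: new algorithms with better bounds. *Mathematics of Operations Research*, 2014.
12. C. MacRury and W. Ma. Random-order contention resolution via continuous induction: tightness for bipartite matching under vertex arrivals. *STOC*, 2024.
13. C. MacRury, W. Ma and N. Grammel. On (random-order) online contention resolution schemes for the matching polytope of (bipartite) graphs. *SODA*, 2023.
14. S. Yan. Edge-weighted online stochastic matching: beating $1-\frac1e$. *SODA*, 2024.

## Appendix A. Proof of Fact 4

Solving the differential equation for $M$ gives
$$M(t)=\begin{cases}(1-e^{-1.55t})/1.55&0\le t\le0.3,\\ \frac12-\big(\frac12-M(0.3)\big)e^{-2(t-0.3)}&0.3\le t\le0.5,\\ 0.39+0.07t-\big(0.425-M(0.5)\big)e^{-2(t-0.5)}&0.5\le t\le0.8,\\ \frac12-\big(\frac12-M(0.8)\big)e^{-2(t-0.8)}&0.8\le t\le1.\end{cases}$$
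Also $I=(0.3-M(0.3))/1.55$. The following values are accurate to within $10^{-5}$.

| $M(0.3)$ | $M(0.5)$ | $M(0.8)$ | $M(1)$ | $I$ |
|---|---|---|---|---|
| $0.239913$ | $0.325658$ | $0.391480$ | $0.427257$ | $0.038766$ |

Thus $0.45I<0.01745<B$ and $B<0.0187<I-0.02$. Equation (7) at $t=1$ gives
$$c=1-M(1)+0.45I-B>0.5724.$$

**Part 1.** On $J$, the function $M$ is increasing and concave, so $(1-t)M(t)$ is concave. Since $b$ is linear there, it suffices to compare the endpoint values:
$$0.08<\tfrac14M(0.5),\qquad 0.038<\tfrac1{10}M(0.8).$$

**Part 2.** Let $K=\sum_{k\text{ odd}}p_k$. Summing the recursion for $p_k$ gives
$$K'=2t\gamma+\gamma H+t\rho K,\qquad H'=\gamma K+t\rho\,(t+H).$$
For $t\le0.5$, the solution is $K=2(\cosh t-1)$ and $H=2(\sinh t-t)$. Hence $K(0.5)<0.26$ and $H(0.5)<0.043$.

For $r=t-0.5\in[0,0.3]$, define
$$\bar K=0.26+1.64r+3.1r^2,\qquad\bar H=0.043+0.53r+2.55r^2.$$
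We claim that
$$\bar K'\ge3t+\tfrac32\bar H+\tfrac t2\bar K,\qquad \bar H'\ge\tfrac32\bar K+\tfrac t2(t+\bar H).$$
The left sides are linear in $r$ and the right sides are convex, so the endpoints suffice.

* At $r=0$, the inequalities read $1.64\ge1.6295$ and $0.53\ge0.52575$.
* At $r=0.3$, they read $3.5\ge3.45965$ and $2.06\ge2.0391$.

The system is linear with non-negative coefficients, so comparison gives $H\le\bar H$ on $J$. Therefore
$$b+(1-t)H\le0.1015+0.082r+0.745r^2-2.55r^3.$$
On $[0,0.3]$ this cubic attains its maximum at $r\approx0.2395$, where its value is less than $0.129<\frac2{15}$.

**Part 3.** On $J$ we have $p_1(t)=\frac32t^2-\frac18$ and $p_2'(t)=\frac{11}4t^2-\frac3{16}$, with $p_2(0.5)=\frac1{24}$. In particular, $p_2(0.8)<0.34017$.

The left side of the inequality has second derivative $2M'+2b'-\frac{11}2t$. This is negative because $M'\le1$, $b'<0$ and $t\ge0.5$. So we again need only the endpoints, where we evaluate $2\int_0^tM$ by (7).

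* At $t=0.5$, the left side exceeds $0.1917-0.0754-0.0417=0.0746$.
* At $t=0.8$, it exceeds $0.4082-0.3402=0.0680$.

Both values are larger than $\frac1{15}$. ∎
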